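# Directed Hamilton cycles in minimal abelian Cayley digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curran and Witte conjectured in 1985 that the Cayley digraph of a finite abelian group with respect to a minimal generating set of size at least three has a directed Hamilton cycle. We prove this for every finite abelian group not of the form $\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_{2k}$. In particular, we settle the conjecture for circulant digraphs. The proof rests on a cycle-lifting lemma that needs neither fibres of prime order nor a Hamiltonian quotient.

## 1. Introduction

Let $S$ generate a finite abelian group $A$. The Cayley digraph $\operatorname{Cay}(A,S)$ has arcs $x\to x+s$ for $x\in A$ and $s\in S$. It is a *circulant* if $A$ is cyclic, and it is *Hamiltonian* if it has a directed Hamilton cycle. The set $S$ is *minimal* if no proper subset generates $A$, that is, if
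$$m(s):=|A:\langle S\setminus\{s\}\rangle|\ge 2\qquad\text{for all }s\in S.$$

### Previous results

Rankin [12] determined which two-generator abelian Cayley digraphs are Hamiltonian; see also Trotter and Erdős [13]. Many are not, for example $\operatorname{Cay}(\mathbb Z_6,\{2,3\})$. Curran and Witte proposed that such failures disappear with a third essential generator.

**Conjecture** ([6]; the circulant case is restated in [7]). *If $S$ is a minimal generating set of a finite abelian group $A$ and $|S|\ge3$, then $\operatorname{Cay}(A,S)$ is Hamiltonian.*

Minimality cannot be dropped: Locke and Witte [7] found infinitely many connected non-Hamiltonian circulant digraphs of outdegree three. To my knowledge the conjecture has remained open even for circulants, and the best general results are the following.

**Theorem A** (Curran–Witte [6]). *A Cartesian product of three or more directed cycles, each of length at least two, is Hamiltonian.*

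**Theorem B** (Witte [14]). *Every connected Cayley digraph on a nontrivial group of prime-power order is Hamiltonian.*

Related work treats circulants with generators $2,3,c$ [10], arc-disjoint Hamilton paths for two generators [11], and vertex-transitive graphs of prime-power order [8].

### New results

**Theorem 1.** *Let $S$ be a minimal generating set of a finite abelian group $A$, with $|S|\ge3$. Then $\operatorname{Cay}(A,S)$ is Hamiltonian, except possibly when $A\cong\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_{2k}$, $|S|=3$, and $m(s)=2$ for all $s\in S$.*

Thus the conjecture holds for all circulants, for all abelian groups of odd order, and whenever $|S|\ge4$. I do not settle the excepted family, and I know of no counterexample in it.

Passing to a minimal subset of a generating set gives a statement with no minimality hypothesis.

**Corollary 2.** *If a finite abelian group cannot be generated by two elements and is not of the form $\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_{2k}$, then all its connected Cayley digraphs are Hamiltonian.*

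### Method

The starting point is the lifting technique that Chen, Li and Yu [4] use for vertex-transitive graphs of order $10p$, which goes back to [9] and [1]. One takes the quotient by a semiregular automorphism of prime order. A double edge then offers two routes, which suffices to make a Hamilton cycle of the quotient lift to a single cycle. When the quotient is not Hamiltonian, [4] passes through it repeatedly along different routes.

Here the two routes are the two sides of a commuting square. We send several strands around the quotient and let each choose its side independently. This is enough to merge all the resulting cycles, subject only to a parity condition (Lemma 3). Sections 3 and 4 construct suitable routes. The proof of Theorem 1 is self-contained apart from Theorems A and B, which cover a few degenerate cases.

## 2. The lifting lemma

From now on $S$ is a minimal generating set of $A$. We write $|x|$ for the order of $x\in A$. For $T\subseteq S$ put
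$$A_T=A/\langle S\setminus T\rangle .$$
Let $\varphi_T:\mathbb Z^T\to A_T$ send the standard basis vector $e_t$ to the image of $t$, and let $\Lambda_T$ be its kernel.

The group $A_{\{s\}}$ is cyclic of order $m(s)$ and is generated by $s$. Hence
$$\sum_{s\in S}x_s s=0\quad\Longrightarrow\quad m(s)\mid x_s\ \text{ for all }s\in S. \tag{1}$$
In particular, for $t\in T$, the number $m(t)$ divides the $t$-coordinate of every vector of $\Lambda_T$. It also divides the order of $t$ in $A_T$, and therefore divides $|A_T|$ and $|t|$.

The *height* of a point of $\mathbb Z^T$ is the sum of its coordinates. A *lattice path* is a sequence of points whose successive differences are standard basis vectors.

**Definition.** A *double tour* of $A_T$, with *length* $w\geq 1$ and *period* $\lambda\in\Lambda_T$, is a pair of lattice paths $(p_i)_{i\in\mathbb Z}$ and $(q_i)_{i\in\mathbb Z}$ such that:

- $p_i$ and $q_i$ have the same height;
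- $p_{i+w}=p_i+\lambda$ and $q_{i+w}=q_i+\lambda$;
- $\varphi_T$ maps the set $\{p_i,q_i:0\le i<w\}$ bijectively onto $A_T$.

An index $i$ is *common* if $p_i=q_i$. It is a *switch* if $p_i\ne q_i$ and $(p_{i-1},q_i,p_{i+1})$ is a lattice path.

Note that $w$ is the height of $\lambda$. Shifting the indices, or exchanging the two paths, gives another double tour.

Whenever a generator $a\in S$ has been chosen, we write
$$n=|a|,\qquad N=|A:\langle a\rangle| .$$
For a double tour of $A_{S\setminus\{a\}}=A/\langle a\rangle$ with period $\lambda$, we put
$$\tau=\sum_{t\ne a}\lambda_t\,(t-a)\in\langle a\rangle .$$

**Lemma 3.** *Suppose that $A/\langle a\rangle$ has a double tour of length $w$ with a switch and a common index. Then $\operatorname{Cay}(A,S)$ is Hamiltonian in each of the following cases:*

*(i) $N$ and $w|\tau|$ are even, and $n\ge3$;*

*(ii) $N$ is odd, and either $w|\tau|$ is odd or $|\tau|<n$.*

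*In case (i), if $n\ne4$, the common index may be replaced by a second switch, distinct from the first modulo $w$.*

*Proof.* Shift the indices so that $0$ is the common index or the second switch. Let $i_0$ be a switch with $0<i_0<w$.

**Step 1: labels.** Let $U\subseteq\langle a\rangle$ be a union of $r$ cosets of $\langle\tau\rangle$. In case (i), take $r=3$ if $n\ge3|\tau|$, and $r=1$ otherwise. In case (ii), take $r=2$ if $|\tau|<n$, and $r=1$ otherwise. Then $|U|\ge2$ and
$$r(w|\tau|-1)\equiv N-1\pmod 2. \tag{2}$$
In case (i) with $n\ne4$ we have $|U|\ge3$.

Call the elements of $U$ *labels*. Give $U$ the cyclic order inherited from $0,a,2a,\dots,(n-1)a$.

**Step 2: routes.** Fix $u_0\in U$. Let $I$ be any set with $u_0\in I\subsetneq U$; it will be chosen in Step 5. Put
$$J_0=\{u_0,u_0+\tau\},\qquad J_w=\{u_0-\tau,u_0\},\qquad J_{i_0}=I,$$
and $J_i=\{u_0\}$ for all other $0<i<w$. For $u\in U$ and $0\le i\le w$, define
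$$x_i^u=\begin{cases}q_i&\text{if }u\in J_i,\\ p_i&\text{otherwise.}\end{cases}$$

The label $u_0$ follows $q$. Every other label follows $p$, except possibly at switches. So each sequence $(x_i^u)_{i=0}^w$ is a lattice path. Since $J_0=J_w+\tau$, we have $x_w^u=x_0^{u+\tau}+\lambda$.

Every $p_i$ and $q_i$ with $0\le i<w$ is used by some label. For $p_0$ this holds because either $p_0=q_0$ or $|U|\ge3$.

**Step 3: a cycle cover.** Let $\psi:\mathbb Z^{S\setminus\{a\}}\to A$ be the homomorphism with $\psi(e_t)=t-a$, and put
$$v(u,i)=u+\psi(x_i^u).$$
Then $v(u,w)=v(u+\tau,0)$. Call the vertices $v(u,i)$ *marked*.

Let $0\le i,i'<w$. By the definition of a double tour, $v(u,i)$ and $v(u',i')$ lie in the same coset of $\langle a\rangle$ exactly when $x_i^u=x_{i'}^{u'}$. In that case $i=i'$, by comparing heights, and the two vertices differ by $u-u'$. So the vertices $v(u,i)$ with $0\le i<w$ are distinct. By Step 2, every coset of $\langle a\rangle$ contains one of them.

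Let $\sigma$ be the permutation of $A$ that sends $v(u,i)$ to $v(u,i+1)$ for $0\le i<w$ and fixes all unmarked vertices. On the marked vertices it has $r$ cycles, each of length $w|\tau|$. Define
$$\pi(x)=\sigma(x)+a .$$
Then $\pi(x)-x\in S$ for all $x$. It therefore suffices to choose $I$ so that $\pi$ has only one cycle.

Translation by $a$ has sign $(-1)^{|A|-N}$. By (2), $\pi$ has sign $(-1)^{|A|-1}$. Hence **$\pi$ has an odd number of cycles, for every choice of $I$.**

**Step 4: the return map.** For $1\le i\le w$, let $\nu_i(u)$ be the first label $u'$ after $u$ in cyclic order with $x_i^{u'}=x_i^u$. If no other label has this property, then $\nu_i(u)=u$. Each $\nu_i$ is a permutation of $U$.

From $v(u,i-1)$, the permutation $\pi$ moves to $v(u,i)+a$. It then keeps adding $a$ until it is at a marked vertex, and that vertex is $v(\nu_i(u),i)$. So every cycle of $\pi$ meets $\{v(u,0):u\in U\}$. In terms of labels, the first-return map to this set is
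$$u\longmapsto \nu_w\nu_{w-1}\cdots\nu_1(u)+\tau .$$
Only the factor $\nu_{i_0}$ depends on $I$. After conjugating, we see that $\pi$ has as many cycles as $\mu\nu_{i_0}$, where $\mu$ is a permutation of $U$ independent of $I$.

**Step 5: choosing $I$.** Let $\nu$ be the cyclic successor map on $U$, and put
$$E=\{u\in U:\text{exactly one of }u,\nu(u)\text{ lies in }I\}.$$
This set is nonempty and has even size. Conversely, every nonempty set $E\subseteq U$ of even size arises from some permitted $I$: start at $u_0$, walk around $U$, and change between $I$ and $U\setminus I$ after each element of $E$.

Let $\kappa_E$ be the cycle that sends each element of $E$ to the next element of $E$ and fixes $U\setminus E$. Since $p_{i_0}\ne q_{i_0}$, the map $\nu_{i_0}$ is the successor map within each of the two classes $I$ and $U\setminus I$. It follows that
$$\nu_{i_0}=\nu\kappa_E .$$
Indeed, if $u\notin E$, then $\nu(u)$ is in the same class as $u$. If $u\in E$, then the following run of labels from the other class ends at $\kappa_E(u)$.

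By Step 3, $\mu\nu\kappa_E$ has an odd number of cycles. As $\kappa_E$ is an odd permutation, $\mu\nu$ has an even number of cycles. Since $\mu\nu$ does not depend on $I$, we may choose $I$ so that $E$ contains exactly one label from each cycle of $\mu\nu$. Multiplication by $\kappa_E$ then joins all these cycles into one. Hence $\pi$ is a single cycle. ∎

We will use the following observation to verify (ii):

$(*)$ *If a homomorphism from $A$ sends all elements of $S$ to the same nonzero element, then $|\tau|<n$.*

Indeed, its kernel contains $\tau$ but not $a$. This applies when $|A|$ is even and every $\langle s\rangle$, $s\in S$, has odd index, because a surjection $A\to\mathbb Z_2$ is then nonzero on every generator.

## 3. Four or more generators

A *stem of size $L$* in a double tour is a set of $L$ consecutive common indices, where $L$ is at most the length of the tour. We build double tours by adding one generator at a time.

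**Lemma 4.** *Let $\emptyset\ne T'\subset S$, let $b\in S\setminus T'$, and put $T=T'\cup\{b\}$. Write the order of $b$ in $A_T$ as $\beta=d\gamma$, with $\gamma\ge2$. Take a double tour of $A_{T'}$ with length $w'$, period $\lambda'$ and stem $\{0,\dots,L-1\}$, where $L\ge2$.*

*Let $j_0,\dots,j_{L-2}\in\{0,\dots,\gamma-1\}$, with any two consecutive terms summing to at most $\gamma$. Put*
$$j=j_0+\dots+j_{L-2},\qquad \xi=\lambda'+\bigl(w'(\gamma-1)-j\bigr)e_b,$$
*and suppose that*
$$\varphi_T(\xi)=\gamma b. \tag{3}$$
*Then $A_T$ has a double tour with period $d\xi$, length $d(w'\gamma-j)$ and a common index. If $j>0$, this tour has a switch.*

*Proof.* Let $(p_i),(q_i)$ be the given tour. Put $j_i=0$ for $L-1\le i<w'$, and extend $(j_i)$ with period $w'$. Define integers $s_i$ by $s_0=0$ and $s_{i+1}=s_i+\gamma-1-j_i$.

For $x\in\{p_i,q_i\}$, the *row over $x$* consists of the points
$$x+(s_i+h)e_b,\qquad 0\le h\le\gamma-1.$$
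Call $h$ the *position* of such a point. Define two lattice paths in $\mathbb Z^T$:

- $P$ runs through positions $0,\dots,\gamma-1-j_i$ of the row over $p_i$. The step $p_{i+1}-p_i$ then takes it to position $0$ of the row over $p_{i+1}$.
- $Q$ runs through positions $j_{i-1},\dots,\gamma-1$ of the row over $q_i$. The step $q_{i+1}-q_i$ then takes it to position $j_i$ of the row over $q_{i+1}$.

If $i$ is not common, then $j_{i-1}=j_i=0$, and each path covers its own row. If $i$ is common, the two paths together cover the row, because $j_{i-1}+j_i\le\gamma$. So $P\cup Q$ is the union of all the rows. Both paths are invariant under translation by $\xi$. Both contain position $0$ of the row over $p_0$, since $j_{-1}=0$.

The union of the rows with $0\le i<w'$ maps bijectively onto $A_T/\langle\gamma b\rangle$. By (3), the union of the rows with $0\le i<dw'$ maps bijectively onto $A_T$, and $d\xi\in\Lambda_T$. The latter union is a set of representatives for $P\cup Q$ modulo $d\xi$. Thus $P$ and $Q$, indexed by height, form the required double tour.

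Suppose $j>0$, and take the largest $i\le L-2$ with $j_i>0$. Let $x$ be position $\gamma-1-j_i$ of the row over $p_i$, and put $e=p_{i+1}-p_i$. Since $j_{i+1}=0$, the path $P$ passes through $x$, $x+e$ and $x+e+e_b$. The path $Q$ passes through $x+e_b$. This gives a switch. ∎

Since $\varphi_T(\lambda')\in\langle b\rangle$, condition (3) holds for exactly one residue class of $j$ modulo $\beta$. It says that $\xi-\gamma e_b\in\Lambda_T$. So if $m(b)\mid\gamma$, then (1) shows that every solution satisfies
$$j\equiv-w'\pmod{m(b)}. \tag{4}$$

**Lemma 5.** *If $T\subseteq S$ and $|T|\ge2$, then $A_T$ has a double tour with a stem of size $4$. It has one with a stem of size $5$, unless $|T|=2$ and one of the following holds:*

*(a) $m(t)=2$ for both $t\in T$;*

*(b) $|A_T|=6$.*

*The tour can be taken to have length $4$ if $|A_T|=4$, and length $5$ if $|A_T|=6$.*

*Proof.* First let $T=\{b,c\}$ with $m=m(c)\ge m(b)$. The group $A_{\{c\}}$ has the double tour $p_i=q_i=ie_c$, of length $m$. Apply Lemma 4 with $d=1$ and $L=2$, taking $j_0=j\in[0,\beta-1]$ to solve (3).

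The new tour has length $m\beta-j$. In each period its two paths differ at exactly $j$ indices, and these are consecutive. So it has a stem of size $m\beta-2j$.

If $m=2$, then $m(b)=2$. Thus $\beta$ is even, and $j$ is even by (4). Hence $j\le\beta-2$ and the stem has size at least $4$. If also $\beta=2$, the length is $4$.

If $m\ge3$, the stem has size at least $(m-2)\beta+2$. This is at least $5$ unless $(m,\beta)=(3,2)$. In that case $|A_T|=6$, and (4) gives $j=1$. The length is then $5$ and the stem has size $4$.

For $|T|\ge3$, remove some $b\in T$ and take, by induction, a tour with a stem of size $4$. Apply Lemma 4 with $d=1$, $j_0=j_1=0$, and $j_2\in[0,\beta-1]$ solving (3). Both new paths traverse the rows over $p_0$ and $p_1$, followed by the first point of the row over $p_2$. This is a stem of size $2\beta+1\ge5$. ∎

Call an ordered pair $(a,b)$ of distinct generators *suitable* if $m(b)$ is odd and $A/\langle a,b\rangle$ has a double tour with either

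- a stem of size $5$, or
- a stem of size $4$ and length not divisible by $m(b)$.

**Lemma 6.** *Let $|S|\ge4$ and $a\in S$. Then $A/\langle a\rangle$ has a double tour with a switch and a common index. If some pair $(a,b)$ is suitable, the length can be chosen even. If in addition $N$ is odd, the length can instead be chosen odd.*

*Proof.* Take $b\ne a$ and apply Lemma 4 with $T'=S\setminus\{a,b\}$. By Lemma 5, a stem of size $4$ is available. Sequences bounded termwise by $(\gamma-1,1,\gamma-1)$ realize every $j\in[1,2\gamma-1]$. Taking $\gamma=\beta$ and the solution $j\in[1,\beta]$ of (3) proves the first assertion.

Now let $(a,b)$ be suitable, and start from a tour that witnesses this. We claim that if $m(b)\mid\gamma$, then every solution $j\in[1,2\gamma]$ of (3) can be realized. Only $j=2\gamma$ needs attention. By (4) it forces $m(b)\mid w'$, so the tour has a stem of size $5$. We then use the sequence $(\gamma-1,1,\gamma-1,1)$.

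If $\beta$ is odd, take $\gamma=\beta$. The two solutions in $[1,2\beta]$ give lengths of both parities. This case includes odd $N$, since $\beta\mid N$.

If $\beta$ is even, take $d=2$ and $\gamma=\beta/2$. This is a multiple of the odd number $m(b)\ge3$. There is a solution in $[1,2\gamma]$, and the resulting length $2(w'\gamma-j)$ is even. ∎

### Proof of Theorem 1 when $|S|\ge4$

**Case 1: every $m(s)$ is odd.** All generators have order at least $3$, and all pairs are suitable by Lemma 5.

If $N$ is even for some choice of $a$, take a tour of even length from Lemma 6 and apply Lemma 3(i). Otherwise choose any $a$ and a tour of odd length. If $|A|$ is odd, then $w|\tau|$ is odd. If $|A|$ is even, then $|\tau|<n$ by $(*)$. Either way Lemma 3(ii) applies.

**Case 2: at most one $m(s)$ is odd.** If all generators have order $2$, use Theorem B. Otherwise we can choose $a$ with $n\ge3$ so that $m(t)$ is even for every $t\ne a$. By (1), both $N$ and the length of any double tour of $A/\langle a\rangle$ are even. Apply Lemmas 6 and 3(i).

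**Case 3: at least two of the $m(s)$ are odd and at least one is even.** By Lemmas 6 and 3(i), it suffices to find a suitable pair $(a,b)$ with $n\ge3$ and $N$ even.

Choose $b$ with $m(b)$ odd and as small as possible. Then $(a,b)$ is suitable for every $a\neq b$ such that $S\setminus\{a,b\}$ is not of type (a) in Lemma 5. Indeed, in type (b) the two generators have $m$-values $2$ and $3$. So $m(b)=3$, which does not divide the length $5$.

First choose $a\ne b$ with $m(a)$ odd. Then $n\ge3$ and $N$ is even. We are done unless $S\setminus\{a,b\}=\{t,t'\}$ with $m(t)=m(t')=2$.

If $t$ and $t'$ both have order $2$, then $|A/\langle a,b\rangle|=4$. The pair $(a,b)$ is then suitable because $m(b)\nmid4$. Otherwise we may assume $|t|\ge3$. The pair $(t,b)$ is suitable, and $|A:\langle t\rangle|$ is even because it is divisible by $m(t')$. So we use $t$ in place of $a$. ∎

## 4. Three generators

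Let $S=\{a,b,c\}$ and $\Lambda=\Lambda_{\{b,c\}}$. This lattice has index $N$ in $\mathbb Z^2$. Call $\lambda\in\Lambda$ *admissible* if it has nonnegative coordinates, belongs to a basis of $\Lambda$, and has height strictly between $N/2$ and $N$.

**Lemma 7.** *Every admissible vector is the period of a double tour of $A/\langle a\rangle$ with a switch and a common index.*

*Proof.* Let $\lambda$ be admissible, with height $w$, and put $f(x)=\lambda_bx_c-\lambda_cx_b$. Since $\lambda$ belongs to a basis of $\Lambda$, we have $f(\Lambda)=N\mathbb Z$ and $\Lambda\cap\ker f=\mathbb Z\lambda$. So the strip
$$\{x\in\mathbb Z^2:0\le f(x)<N\},$$
taken modulo $\lambda$, maps bijectively onto $A/\langle a\rangle$.

We have $f(e_c-e_b)=w$. Hence for every integer $h$, the set $\{x:h\le f(x)<h+w\}$ has exactly one point of each height. If $x$ is in this set, so is one of $x+e_b$ and $x+e_c$. The set is therefore a lattice path, and it is invariant under translation by $\lambda$.

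Let $p$ and $q$ be the paths for $h=0$ and $h=N-w$, indexed by height. Their union is the strip, so they form a double tour. Each period has $N-w$ indices that are not common, and $0<N-w<w$. Thus there is an $i$ such that $i-1$ is common and $i$ is not.

For every $k$, the number $f(q_k)-f(p_k)$ is a multiple of $w$ lying strictly between $-w$ and $2w$. So $q_k-p_k\in\{0,e_c-e_b\}$. Writing $x=p_{i-1}$, we get $p_i=x+e_b$ and $q_i=x+e_c$. We cannot have both $p_{i+1}=x+2e_b$ and $q_{i+1}=x+2e_c$, so one of these two points equals $x+e_b+e_c$. After exchanging the paths if necessary, $i$ is a switch. ∎

Put $m=m(c)$, and let $\beta$ be the order of $b$ modulo $\langle a\rangle$. Then $N=m\beta$, and $\Lambda$ has a basis
$$\beta e_b,\qquad \ell e_b+me_c,\qquad\text{where }0\le\ell<\beta .$$
For $k\ge0$, the vector
$$\lambda^{(k)}=(\ell+k\beta)e_b+me_c$$
has nonnegative coordinates and forms a basis with $\lambda^{(k+1)}$. The heights $w_k$ of these vectors are exactly the integers that are at least $m$ and congruent to $m+\ell$ modulo $\beta$. Note that $m\le N/2$.

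**Lemma 8.** *Suppose $m=m(c)\ge m(b)$.*

*(a) If $m\ge3$, or if $m=2$ and $\ell\ne\beta-2$, there is an admissible vector.*

*(b) If $N$ is odd and $m\ge5$, there are admissible vectors with heights of both parities.*

*(c) If $N$ is odd, there is an admissible vector of even height.*

*Proof.* The interval $(N/2,N)$ has length $m\beta/2$. It contains some $w_k$ if $m\ge3$, and two consecutive ones if $m\ge5$. If $m=2$, it contains some $w_k$ unless $\beta\mid\ell+2$. This proves (a). It also proves (b), since $\beta$ is odd when $N$ is odd.

For (c), the only remaining case is $m(b)=m(c)=3$. Then $N=3\beta$, and by (1) all heights in $\Lambda$ are divisible by $3$. Choose $k$ with $\beta<w_k\le2\beta$.

If $w_k$ is odd, use $\lambda^{(k+1)}$. If $w_k$ is even and exceeds $N/2$, use $\lambda^{(k)}$.

Otherwise $w_k$ is even and $3\le w_k-\beta<\beta/2$, so $k\ge1$. The vectors
$$\lambda^{(k)}+2i\lambda^{(k-1)},\qquad i\ge0,$$
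have nonnegative coordinates, and each forms a basis with $\lambda^{(k-1)}$. Their heights are even, start below $N/2$, and increase in steps smaller than $\beta$. So one of them is admissible. ∎

One situation needs a direct construction.

**Lemma 9.** *If $|a|=2$, $N$ is even, and $m(b)$ and $m(c)$ are odd, then $\operatorname{Cay}(A,S)$ is Hamiltonian.*

*Proof.* By minimality, $A=\langle a\rangle\oplus G$ with $G=\langle b,c\rangle$. As $|G|=N$ is even, there is a surjection $\epsilon:G\to\mathbb Z_2$. Since $m(b)$ and $m(c)$ are odd, $\epsilon(b)=\epsilon(c)=1$.

We have $\ell b+mc=0$ with $m\geq 3$ odd, so $\ell$ is odd. Also $m(b)\ge3$ divides both $\ell$ and $\beta$, so $\ell\le\beta-3$.

For $g\in G$ put $g^0=g+\epsilon(g)a$ and $g^1=g^0+a$. The digraph contains the arcs
$$g^0\to(g+b)^1,\qquad g^1\to g^0,\qquad g^1\to(g+b)^0,\qquad g^1\to(g+c)^0 .$$
So it suffices to find a permutation $\rho$ of $G$, with $\rho(g)-g\in\{0,b,c\}$ for all $g$, such that $\theta(g)=\rho(g)+b$ is a single cycle. The paths $g^1\to\rho(g)^0\to\theta(g)^1$ then form a Hamilton cycle.

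For $0\le i<m$, call $hb+ic$ *position $h$ of row $i$*, with $h$ read modulo $\beta$. Let $R$ be the directed cycle
$$0,\ b,\ \dots,\ \ell b,\ \ell b+c,\ \dots,\ \ell b+(m-1)c,$$
and let $R'=R+b-c$.

The cycle $R$ occupies positions $0,\dots,\ell$ of row $0$ and position $\ell$ of every other row. The cycle $R'$ occupies positions $\ell+1,\dots,2\ell+1$ of row $m-1$ and position $\ell+1$ of every other row. They are disjoint. Let $\rho$ advance one step along $R$ and $R'$ and fix all other elements.

The permutation $\theta$ passes from each row to the next in exactly two places, one along $R$ and one along $R'$. The table lists the positions it then visits and the cycle along which it leaves.

| Row | Arriving along $R$ | Arriving along $R'$ |
|---|---|---|
| $0$ | $1,3,\dots,\ell$; leaves along $R$ | $\ell+2,\dots,\beta-1$, then $0,2,\dots,\ell+1$; leaves along $R'$ |
| $1,\dots,m-2$ | $\ell+1$; leaves along $R'$ | $\ell+2,\ell+3,\dots,\ell+\beta$; leaves along $R$ |
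| $m-1$ | $\ell+1,\ell+3,\dots,2\ell+2$, then $2\ell+3,\dots,\ell+\beta$; leaves along $R$ | $\ell+2,\ell+4,\dots,2\ell+1$; leaves along $R'$ |

In each row the two passages cover all positions. One trip through all the rows exchanges $R$ and $R'$ exactly $m-2$ times, which is odd. Hence $\theta$ is a single cycle. ∎

### Proof of Theorem 1 when $|S|=3$

For any double tour of $A/\langle a\rangle$, the equation $|\tau|\tau=0$ is the relation
$$-w|\tau|\,a+|\tau|\lambda_b\,b+|\tau|\lambda_c\,c=0, \tag{5}$$
whose coefficients sum to zero. We use Lemma 7 throughout to turn admissible vectors into tours.

**Case 1: all three $m(s)$ are odd.** For every choice of $a$ we have $n\ge3$, and Lemma 8(a) gives an admissible vector.

Suppose $N$ is even for some choice of $a$. A surjection $A/\langle a\rangle\to\mathbb Z_2$ sends both $b$ and $c$ to $1$, since $m(b)$ and $m(c)$ are odd. So $w$ is even and Lemma 3(i) applies.

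Now suppose $N$ is odd for every choice of $a$. If $|A|$ is even, then $(*)$ and Lemma 3(ii) apply. They also apply if all $m(s)=3$, because (1) then gives a homomorphism to $\mathbb Z_3$ sending every generator to $1$. Otherwise $|A|$ is odd and the largest $m(s)$ is at least $5$. Name that generator $c$. Lemma 8(b) gives a tour with $w$ odd, and Lemma 3(ii) applies.

**Case 2: exactly one $m(s)$ is even.** Name the generators so that $m(a)$ is even and $m(c)\ge m(b)\ge3$. By (1) and (5), $w|\tau|$ is even for every tour.

If $N$ is even, use Lemmas 8(a) and 3(i) when $n\ge3$, and Lemma 9 when $n=2$.

If $N$ is odd, Lemma 8(c) gives a tour with $w$ even. By (1), there is a homomorphism $A\to\mathbb Z_2$ with $a\mapsto1$ and $b,c\mapsto0$. It sends $\tau$ to $w\bmod 2=0$. So $|\tau|<n$, and Lemma 3(ii) applies.

**Case 3: at least two $m(s)$ are even.** For every choice of $a$, the index $N$ is even. Two coefficients in (5) are even by (1), so the third is even too. Thus $w|\tau|$ is always even.

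Suppose first that the largest $m(s)$ is at least $3$, and name that generator $c$. If one of the other two has order at least $3$, name it $a$ and apply Lemmas 8(a) and 3(i). If both have order $2$, then (1) gives $A=\langle a\rangle\oplus\langle b\rangle\oplus\langle c\rangle$, and Theorem A applies.

It remains to treat the case where all $m(s)=2$. By hypothesis, $A$ is then not of the form $\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_{2k}$. All generators have even order. If these orders are all at most $4$, use Theorem B. Otherwise choose $a$ with $n\ge6$.

We claim that $\beta\ge4$. By (1), $\beta$ is even, $\Lambda\subseteq2\mathbb Z^2$, and $A/2A\cong\mathbb Z_2^3$. If $\beta=2$, then $\Lambda=2\mathbb Z^2$, so $2A\le\langle a\rangle$ is cyclic. The invariant factors of $A$ would then be $2,2,2k$, which is excluded. This proves the claim.

If $\ell\ne\beta-2$, apply Lemmas 8(a) and 3(i). If $\ell=\beta-2$, then $\Lambda$ has the basis
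$$\lambda=(\beta-2)e_b+2e_c,\qquad 2(e_c-e_b).$$
Let $p$ be the lattice path with $p_0=0$ that repeats the following block of steps: $e_b,e_c,e_b,e_c$, followed by $\beta-4$ steps $e_b$. Put $q_i=p_i+e_c-e_b$.

The displayed basis shows that the points $p_i,q_i$ with $0\le i<\beta$ represent each coset of $\Lambda$ exactly once. So $(p,q)$ is a double tour of length $\beta$. The indices $1$ and $3$ are switches, and they are distinct modulo $\beta$. Since $n\ge6$, the last assertion of Lemma 3 applies.

This completes the proof of Theorem 1. ∎

## 5. An undirected application

The cyclic Haar graph $H(M;D)$, where $0\in D\subseteq\mathbb Z_M$, has vertices $u_x,v_x$ for $x\in\mathbb Z_M$ and edges $u_xv_{x+s}$ for $s\in D$. Theorem 1 gives a short proof that it is Hamiltonian whenever it is connected and $M\ge2$.

Choose a minimal generating set $S\subseteq D$ of $\mathbb Z_M$. If $|S|=1$, the spanning subgraph $H(M;S\cup\{0\})$ is a cycle. If $|S|=2$, that subgraph is a connected cubic Cayley graph on a dihedral group, and all such graphs are Hamiltonian by Alspach and Zhang [2]. If $|S|\ge3$, a directed Hamilton cycle $x_0,x_1,\dots$ of $\operatorname{Cay}(\mathbb Z_M,S)$ gives the Hamilton cycle $v_{x_0}u_{x_0}v_{x_1}u_{x_1}\cdots$.

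Bonvicini, Pisanski and Žitnik [3] reduced their conjecture on Hamiltonian bicirculants to this statement. Hamilton cycles for generalized dihedral groups are the subject of [5], and I claim no priority for this application.
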